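\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Sy}{\mathcal S}
\newcommand{\dbar}{\bar\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Coherent orientations by gauge fixing]{Coherent orientations for exact Lagrangian cobordisms by gauge fixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karlsson proved that a spin, exact Lagrangian cobordism in the symplectization of a 1-jet space induces, functorially and over the integers, a morphism between the Chekanov--Eliashberg algebras of its ends. We give a short proof of this theorem.

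We realize the tangent space to a moduli space of disks as the kernel of a single Cauchy--Riemann operator, which includes the variations of the domain and is nondegenerate at the punctures. Such operators are oriented by capping their negative ends. The only sign produced by gluing them is the one in the Leibniz rule.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $M$ be a manifold of dimension $n\geq 1$, and give $J^1(M)=T^*M\times\R$ the contact form $\alpha=dz-\sum y_i\,dx_i$, with kernel $\xi$. The Chekanov--Eliashberg algebra $\A(\Lambda)$ of a Legendrian $\Lambda\subset J^1(M)$ is a differential graded algebra (DGA) generated by Reeb chords. Its differential counts pseudo-holomorphic disks with one positive puncture \cite{Che,EGH,EES3}. These disks may be taken in $T^*M$ or in the symplectization $X=\R\times J^1(M)$, and Dimitroglou Rizell \cite{DR} identified the two moduli spaces. By work of Ekholm \cite{Ekh} and of Ekholm, Honda and K\'alm\'an \cite{EHK}, an exact Lagrangian cobordism $L\subset X$ from $\Lambda_+$ to $\Lambda_-$ gives a DGA-morphism $\Phi_L:\A(\Lambda_+)\to\A(\Lambda_-)$ modulo $2$.

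Integer coefficients require orientations of the moduli spaces that are compatible with breaking. For disks in $T^*M$ these were constructed in \cite{ENS} for knots and in \cite{EES2} for spin Legendrians. Karlsson \cite{Kar} constructed them in the symplectization and for spin cobordisms, and proved that $\Phi_L$ is a DGA-morphism over $\Z$ which depends functorially on $L$. The purpose of this note is to give a simpler proof of her results.

Two features make the signs in \cite{Kar} complicated. First, the conformal variations of the domain must be added to the linearized operator and oriented separately. Second, the operator is degenerate at the punctures in the $\R$-direction, so every gluing creates a kernel or a cokernel. These spaces, together with the kernels and cokernels of two capping operators per chord, are followed through a comparison of exact sequences for each type of breaking.

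We remove both features at once. We allow all variations of the complex structure of the domain, and we require deformations to be orthogonal to reparametrizations. The result is a Cauchy--Riemann operator $\D_u$ of rank $n+2$ whose kernel is the tangent space to the moduli space. At a puncture, the degenerate directions of the domain and of the target are coupled by $du$, and this makes $\D_u$ nondegenerate. Only ordinary linear gluing is then needed, and unstable domains require no special treatment. We orient $\D_u$ by capping its negative ends, using convexity and $\pi_2(U(N))=0$ in place of the canonical orientation for closed disks of \cite{FOOO}. One sign rule, Proposition~\ref{prp:linear}, then covers all types of breaking.

Several ingredients are borrowed. Combining a deformation complex with the adjoint of its first map is standard in gauge theory \cite{AHS}. For immersed curves the normal operator, see \cite{Wen}, serves the same purpose as $\D_u$. Orientation by capping comes from \cite{FH,BM,EES2}, and our one-sided version follows the orientation lines of \cite{Sei,Par}. For closed Reeb orbits, where the conformal variations are complex and cause no signs, see also \cite{HT,Bao}. Framing the boundary condition by a spin structure is taken from \cite{FOOO,EES2}. Georgieva and Zinger \cite{GZ} trivialize a bundle by adding a doubled line bundle, and we use a variant of this. The proof of Theorem~\ref{thm:caps} by a trivial cobordism is Karlsson's.

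\subsection{Organization of the paper}
Section~\ref{sec:main} states the results. Section~\ref{sec:disks} recalls the analysis behind the theory modulo $2$ and introduces $\D_u$. In Section~\ref{sec:or} we orient the moduli spaces, determine the signs of their ends, and treat the differential. Section~\ref{sec:cob} treats cobordisms.

\section{Main results}\label{sec:main}
Legendrians are closed and chord generic, and a spin manifold carries a fixed orientation and spin structure. Almost complex structures on $X$ are compatible with $\omega=d(e^t\alpha)$. They are cylindrical for large $|t|$, and cylindrical everywhere when the boundary condition is $\R\times\Lambda$. As in \cite{Kar}, they are assumed regular, meaning that the moduli spaces are transversely cut out.

\subsection{Legendrian contact homology}
Let $\A(\Lambda)$ be the free unital $\Z$-algebra on the Reeb chords of $\Lambda$, graded by $|c|=CZ(c)-1$. Only the parity of $|c|$ affects signs. It is computed from any path of oriented Lagrangian subspaces joining the two sheets at the double point of $c$.

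For a chord $a$ and a word $\mathbf b=b_1\cdots b_m$, let $\hat\M_{s,\Lambda}(a,\mathbf b)$ be the moduli space of disks in $(X,\R\times\Lambda)$ with positive puncture $a$ and negative punctures $\mathbf b$. Let $\M_{s,\Lambda}(a,\mathbf b)$ be its quotient by translation in $t$, with trivial strips omitted. Let $\M_{l,\Lambda}(a,\mathbf b)$ be the corresponding space of disks in $T^*M$. Given orientations, write $|\M|$ for the signed count of the zero-dimensional part of $\M$, and set
\[
\partial_i a=\sum_{\mathbf b}|\M_{i,\Lambda}(a,\mathbf b)|\,\mathbf b,\qquad
\partial_i(xy)=(\partial_ix)y+(-1)^{|x|}x\,\partial_iy,\qquad i=s,l.
\]

Our orientations depend on the spin structure and on a \emph{system of capping data} $\Sy$, defined in Section~\ref{sec:ordisk}. Any system will do. It is chosen once for each Legendrian and is used for every cobordism with that end. The orientations are \emph{coherent} in the sense that the sign of a broken disk is determined by its pieces, by the rule in Proposition~\ref{prp:ends}.

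Let $\pi_P:X\to T^*M$ be the projection. Suppose that $J_P$ is a regular almost complex structure on $T^*M$, integrable near the double points of the projection of $\Lambda$, and that $J$ is its cylindrical lift. Then by \cite[Theorem~2.1]{DR}
\begin{equation}\label{eq:lift}
\pi_P:\M_{s,\Lambda}(a,\mathbf b)\to\M_{l,\Lambda}(a,\mathbf b)
\end{equation}
is a diffeomorphism.

\begin{thm}[{\cite[Theorem 2.1]{Kar}}]\label{thm:diff}
If $\Lambda$ is spin, the spaces $\M_{s,\Lambda}(a,\mathbf b)$ have coherent orientations, and $\partial_s^2=0$. If $J$ is the lift of $J_P$ as above, the spaces $\M_{l,\Lambda}(a,\mathbf b)$ have coherent orientations for which \eqref{eq:lift} preserves orientation, and $\partial_l^2=0$.
\end{thm}

\subsection{Exact Lagrangian cobordisms}
An exact Lagrangian cobordism from $\Lambda_+$ to $\Lambda_-$ is a Lagrangian $L\subset X$ which agrees with $\R\times\Lambda_\pm$ for $\pm t\gg0$, is compact apart from these two ends, and on which $e^t\alpha$ has a primitive that is constant on each end. A spin structure on $L$ induces spin structures on $\Lambda_\pm$ through $TL=\R\partial_t\oplus T\Lambda_\pm$. Let $\M_L(a,\mathbf b)$ be the moduli space of disks in $(X,L)$, and define a unital algebra map by
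\[
\Phi_L(a)=\sum_{\mathbf b}|\M_L(a,\mathbf b)|\,\mathbf b .
\]
We write $\partial_\pm$ for the differential $\partial_s$ of $\Lambda_\pm$.

\begin{thm}[{\cite[Theorem 2.5]{Kar}}]\label{thm:morphism}
If $L$ is spin, the spaces $\M_L(a,\mathbf b)$ have orientations, coherent with those of $\M_{s,\Lambda_\pm}$, for which $\Phi_L:(\A(\Lambda_+),\partial_+)\to(\A(\Lambda_-),\partial_-)$ is a DGA-morphism over $\Z$.
\end{thm}

Let $L_1$ go from $\Lambda_0$ to $\Lambda_1$ and $L_2$ from $\Lambda_1$ to $\Lambda_2$. As in \cite{EHK,Kar}, the concatenation $L_1\#L_2$ is formed with a sufficiently long neck, and the spin structures and almost complex structures are required to agree over $\Lambda_1$.

\begin{thm}[{\cite[Theorem 2.6]{Kar}}]\label{thm:functor}
With the same orientations, $\Phi_{L_1\#L_2}=\Phi_{L_2}\circ\Phi_{L_1}$ and $\Phi_{\R\times\Lambda}=\id$ over $\Z$.
\end{thm}

\begin{thm}\label{thm:caps}
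The DGAs defined by two systems of capping data for a spin Legendrian are isomorphic, by a map sending each chord $c$ to $\pm c$.
\end{thm}

\begin{rmk}
The three theorems quoted from \cite{Kar} assert that suitable orientations exist, and we prove them by a new construction. Theorem~\ref{thm:caps} is the counterpart, for this construction, of the isomorphism in \cite[Theorem~2.7]{Kar}. We do not compare our signs disk by disk with the conventions of \cite{EES2,Kar}. Nor do we address invariance under Legendrian isotopy, which \cite{Kar} obtains from \cite{EES2}.
\end{rmk}

\section{Punctured pseudo-holomorphic disks}\label{sec:disks}

\subsection{Moduli spaces}
A \emph{punctured disk} $(\Sigma,j)$ is a closed disk with $m+1\geq1$ boundary points removed. One puncture is positive. The others are negative and are numbered counterclockwise from it. Each end has a holomorphic coordinate $s+i\tau$, $0\le\tau\le1$, with $s\to+\infty$ at the positive puncture and $s\to-\infty$ at the negative ones. Two such coordinates differ by a translation and an exponentially small term.

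A \emph{disk of $L$} is a solution $u:(\Sigma,\partial\Sigma)\to(X,L)$ of $du+J\circ du\circ j=0$ which on each end converges exponentially, with all derivatives, to a trivial strip $(s,\tau)\mapsto(\ell s+\mathrm{const},c(\ell\tau))$. Here $c$ is a Reeb chord and $\ell>0$ is its length. A \emph{disk of $\Lambda$} is a disk of $\R\times\Lambda$ other than a trivial strip. A disk is \emph{rigid} if it lies in the zero-dimensional part of $\M_L$ or of $\M_{s,\Lambda}$, respectively.

\subsection{Compactness and gluing}\label{sec:input}
We use the same nonlinear analysis as \cite{Kar}. It is what the theory modulo $2$ rests on, and it says nothing about signs. A \emph{building} consists of a rigid disk $u_0$ and rigid disks $u_1,\dots,u_r$ attached, in order, to negative punctures of $u_0$ with matching chords. We need four types.
\begin{enumerate}
\item[(B1)] $u_0$ is a disk of $\Lambda$, and one disk of $\Lambda$ is attached, at the $k$th negative puncture.
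\item[(B2)] $u_0$ is a disk of $\Lambda_+$, and a disk of $L$ is attached at every negative puncture.
\item[(B3)] $u_0$ is a disk of $L$, and one disk of $\Lambda_-$ is attached, at the $k$th negative puncture.
\item[(B4)] $u_0$ is a disk of $L_1$, and a disk of $L_2$ is attached at every negative puncture.
\end{enumerate}

\begin{thm}\label{thm:input}
There are finitely many rigid disks with a given positive puncture. The one-dimensional moduli spaces are compact apart from finitely many ends. The ends of the spaces $\M_{s,\Lambda}$ correspond bijectively to the buildings \textup{(B1)}, and those of the spaces $\M_L$ to the buildings \textup{(B2)} and \textup{(B3)}. The rigid disks of $L_1\#L_2$ correspond bijectively to the buildings \textup{(B4)}.
\end{thm}

See \cite[Appendix~B]{Ekh}, and \cite[Lemma~3.7 and Corollaries~3.8--3.10]{EHK} for this formulation when $n=1$. Each building is the limit as $\rho\to\infty$ of a continuous family of disks $w_\rho$. The parameter $\rho$ runs along the end, or in (B4) is the length of the neck. Convergence has its usual meaning \cite{BEHWZ,Abb}:
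\begin{itemize}
\item The domain of $w_\rho$ is obtained by joining the domains of the $u_i$ by necks whose lengths tend to infinity. Its complex structure is standard on the necks and ends, and converges smoothly elsewhere.
\item On compact subsets of the domain of $u_i$, a translate of $w_\rho$ converges smoothly to $u_i$. Far out on the necks and ends, $w_\rho$ is uniformly $C^\infty$-close, on each unit square, to a translate of a trivial strip.
\item In (B2) the part of $w_\rho$ near $u_0$ moves to $t=+\infty$. In (B3) the part near $u_1$ moves to $t=-\infty$. In (B1) the height of the part near $u_0$ above the part near $u_1$ tends to $+\infty$.
\end{itemize}

\subsection{The linearized \texorpdfstring{$\dbar$}{dbar}-operator}
Let $u$ be a disk of $L$, where $L=\R\times\Lambda$ is allowed, and let $\M$ be its moduli space, not divided by translations. Let $D_u$ be the linearized equation for fixed $j$. Let $\dbar$ be the Cauchy--Riemann operator of $T\Sigma$, normalized to be $\partial_s+i\partial_\tau$ in holomorphic coordinates. A deformation of $(u,j)$ is a pair $(\eta,\mu)$, where $\eta$ is a section of $u^*TX$ tangent to $L$ along $\partial\Sigma$, and $\mu\in\Omega^{0,1}(T\Sigma)$ represents the variation $j\mu$ of $j$. A vector field $v$ tangent to $\partial\Sigma$ acts by $d_0$, and the full linearized equation is $d_1$, where
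\[
d_0v=(du(v),\dbar v),\qquad d_1(\eta,\mu)=D_u\eta-du\circ\mu .
\]

We recall the standard function spaces. Fix a small $\delta>0$, and let $W_\delta$ and $L_\delta$ consist of the sections which lie in $W^{1,2}$ and $L^2$ after multiplication by $e^{\delta|s|}$ on the ends. Write $\ind_\delta$ for the index of an operator $W_\delta\to L_\delta$. One takes $\mu\in L_\delta$, and one takes $v$ and $\eta$ in $W_\delta$ up to a constant multiple of $\partial_s$, respectively $\partial_t$, on each end. Regularity means that $d_1$ maps onto $L_\delta$, and then
\begin{equation}\label{eq:tangent}
T_u\M=\Ker d_1/\im d_0,\qquad \dim T_u\M=\ind_\delta D_u-\ind_\delta\dbar .
\end{equation}
Indeed, restricting $\mu$ to a complement of $\im\dbar$ gives the usual description: the kernel of $D_u$ extended by conformal variations, modulo the infinitesimal automorphisms $\Ker\dbar$. The constants add $m+1$ to both indices and so cancel.

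We now fix the gauge. Give $X$ the metric $e^{-t}\omega(\cdot,J\cdot)$, which is translation invariant where $J$ is cylindrical. Give $\Sigma$ a conformal metric equal to $ds^2+d\tau^2$ on the ends. Using formal $L^2$-adjoints, define
\begin{equation}\label{eq:D}
\D_u=(d_1,-d_0^*),\qquad
\D_u(\eta,\mu)=\bigl(D_u\eta-du\circ\mu,\ -\dbar^*\mu-du^*\eta\bigr).
\end{equation}
This acts from $W^{1,2}$ to $L^2$, \emph{without weights}, with the boundary conditions that $\eta$ is tangent to $L$ and that $\mu$ preserves $T\partial\Sigma$. Let $Q$ be the conjugate of the line bundle of which $\mu$ is a section. In a holomorphic coordinate we describe a section of $Q$ by the function $q$ with $\mu(\partial_s)=\bar q\,\partial_s$. If the boundary is horizontal, the condition on $\mu$ says that $q$ is real. The section $q=1$ is the reflection in $T\partial\Sigma$, so this real line bundle is canonically trivial.

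\begin{lma}\label{lma:gauge}
\begin{enumerate}
\item $\D_u$ is a real Cauchy--Riemann operator on $u^*TX\oplus Q$ with boundary condition $u^*TL\oplus\R$. On an end with chord $c$ it converges to $\partial_s+A_c$, where $A_c$ is self-adjoint, invertible and independent of $u$.
\item $\ind\D_u=\ind_\delta D_u-\ind_\delta\dbar$.
\item $\D_u$ is onto, and the natural map $\Ker\D_u\to T_u\M$ is an isomorphism.
\end{enumerate}
\end{lma}

\begin{proof}
(1) Identify $\overline{T\Sigma}$ with $\Lambda^{0,1}\otimes Q$ using the metric. The conjugate of $-\dbar^*\mu$ then becomes $(\partial_s+i\partial_\tau)q$ plus terms of order zero. The terms containing $du$ also have order zero, which proves the first statement. Note that the boundary term in $\langle\dbar v,\mu\rangle-\langle v,\dbar^*\mu\rangle$ is the integral of $\pm\operatorname{Re}(ivq)$, and vanishes when $v$ and $q$ are real. So the condition on $\mu$ is adjoint to the condition on $v$.

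On an end, $\D_u$ converges to the operator of the trivial strip. There $TX=\C\partial_t\oplus\xi$, and $du$ is multiplication by $\ell$ into the first summand. The operator $D_u$ is the sum of $\partial_s+i\partial_\tau$ on $\C\partial_t$ and $\partial_s+J\partial_\tau$ on $\xi$, where $\xi$ is identified along $c$ with the tangent space of $T^*M$ at the double point. The self-adjoint operator $J\partial_\tau$ is invertible because the two sheets of $\Lambda$ are transverse. Let $\zeta$ be the $\C\partial_t$-component of $\eta$. On the pair $(\zeta,q)$, which has real boundary values, \eqref{eq:D} reads
\[
\partial_s+B-\ell\Theta,\qquad B=i\partial_\tau,\qquad \Theta(\zeta,q)=(\bar q,\bar\zeta).
\]
Here $B$ is self-adjoint, $\Theta$ is a symmetric involution preserving the boundary condition, and $B\Theta=-\Theta B$. Therefore
\begin{equation}\label{eq:gap}
\|(B-\ell\Theta)f\|^2=\|Bf\|^2+\ell^2\|f\|^2,
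\end{equation}
and $B-\ell\Theta$ is invertible.

(2) Let $\chi$ be a function equal to $|s|$ on the ends. For $0\le r\le1$, multiply the two $du$-terms in \eqref{eq:D} by $1-r$, replace $D_u$ by $e^{r\delta\chi}D_ue^{-r\delta\chi}$, and replace $\dbar^*$ by the adjoint of $e^{r\delta\chi}\dbar e^{-r\delta\chi}$. The asymptotic operator on $\xi$ is shifted by at most $\delta$ and stays invertible. On $(\zeta,q)$ it becomes
\[
B_r-(1-r)\ell\Theta,\qquad B_r=B\mp r\delta\operatorname{diag}(1,-1).
\]
Again $B_r$ anticommutes with $\Theta$, and $B_r$ is invertible for $r>0$ because $B$ has spectrum $\pi\Z$. By the analogue of \eqref{eq:gap} we have a path of Fredholm operators. At $r=1$ it is the direct sum of an operator of index $\ind_\delta D_u$ and the adjoint of one of index $\ind_\delta\dbar$.

(3) By (1), an element $\kappa\in\Ker\D_u$ decays exponentially, so it defines a class in $T_u\M$. Suppose that this class vanishes, so $\kappa=d_0v$. Since $v$ is bounded we may integrate by parts, and
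\[
\|\kappa\|^2=\langle d_0v,\kappa\rangle=\langle v,d_0^*\kappa\rangle=0 .
\]
Thus the map is injective. By (2) and \eqref{eq:tangent},
\[
\ind\D_u\le\dim\Ker\D_u\le\dim T_u\M=\ind\D_u .
\]
Equality throughout gives both claims.
\end{proof}

\section{Orientation conventions}\label{sec:or}

\subsection{Linear gluing}
Fix a rank $N$ and a set of \emph{labels}. Each label $c$ comes with a path $S_c(\tau)$ of real symmetric endomorphisms of $\C^N$ such that $i\partial_\tau+S_c$ is invertible on paths with endpoints in $\R^N$.

\begin{defi}
A \emph{problem} consists of a punctured disk $\Sigma$ with labelled punctures, a Hermitian bundle $E\to\Sigma$ of rank $N$ with a unitary trivialization over the union of $\partial\Sigma$ and the ends, and a real Cauchy--Riemann operator $D$ on $E$. On an end labelled $c$ we require $D=\partial_s+i\partial_\tau+S(s,\tau)$, with $S(s,\cdot)\to S_c$ uniformly. A \emph{cap at $c$} is a problem whose only puncture is the positive one, labelled $c$.
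\end{defi}

On $W^{1,2}$-sections with boundary values in $\R^N$, the operator $D$ is Fredholm. Choose a real linear map $\psi$ from some $\C^d$ to the compactly supported smooth elements of the target, such that $D+\psi$ is onto. Put $K(D)=\Ker(D+\psi)$. An \emph{orientation of $D$} is an orientation of $K(D)$, an orientation of the zero space being a sign. Two choices of $\psi$ are compared through their sum, using the exact sequence
\[
0\to\Ker(D+\psi)\to\Ker(D+\psi+\psi')\to\C^{d'}\to0
\]
and the complex orientation of $\C^{d'}$. Since the added spaces have even dimension, no ordering convention is involved, and $\dim K(D)\equiv\ind D \pmod 2$. Orientations can be transported along paths of problems, because the spaces $K(D)$ locally form vector bundles.

A positive end can be glued to a negative end of another problem with the same label. One deforms $S$ to $S_c$ far out, truncates the two ends and joins them into a neck. We write $D\#_kD'$ for the result of attaching $D'$ to the $k$th negative end of $D$. The following is the standard linear gluing theorem; see \cite{FH}, and \cite[Section~(11c)]{Sei} for strip-like ends.

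\begin{thm}\label{thm:lingl}
Let $D$ be glued from problems $D_0,\dots,D_r$. If all necks are long, then $D+\psi_0+\dots+\psi_r$ is onto, with a right inverse bounded independently of the neck lengths. Cutting off on the necks and projecting orthogonally gives an isomorphism
\[
K(D_0)\oplus\dots\oplus K(D_r)\to K(D).
\]
\end{thm}

So orientations $o_i$ of the $D_i$ give an orientation $o_0\#\cdots\#o_r$ of $D$, continuously in families. The cut-off map is almost isometric, and by the bound on the right inverse the projection changes it by $o(1)$. Hence all isomorphisms that are $o(1)$-close to it give the same orientation. It follows that the result depends neither on the $\psi_i$ nor on whether we glue at once or in stages. It does depend on the order in which the pieces are listed. As for any direct sum, interchanging neighbours $D_i$ and $D_{i'}$ in the list costs $(-1)^{\ind D_i\ind D_{i'}}$.

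\subsection{Capping orientation of problems}

\begin{prp}\label{prp:linear}
All caps at a label $c$ have the same index modulo $2$, which we denote by $\deg c$. After one binary choice for each label, every problem $D$ has an orientation $o(D)$, continuous in families, with the following property. If $D$ has negative labels $b_1,\dots,b_m$ and $D'$ has positive label $b_k$, then
\begin{equation}\label{eq:rule}
o(D)\#o(D')=(-1)^{\ind D'\,(\deg b_1+\dots+\deg b_{k-1})}\,o(D\#_kD').
\end{equation}
\end{prp}

\begin{proof}
Call a problem \emph{balanced} if its trivialization extends over $\Sigma$. What remains of $\Sigma$ is a $2$-cell, so the only obstruction is the relative Chern number $c_1(E)\in\pi_1(U(N))=\Z$. The extension is unique up to homotopy because $\pi_2(U(N))=0$. Gluing preserves balanced problems, and we treat these first.

Given a balanced cap at $c$, identify its domain with the upper half-plane, with the puncture at infinity, and extend the trivialization. Both choices range over connected sets, and can locally be made continuously in families. The cap becomes an operator $\dbar+S$ on the trivial bundle, with boundary condition $\R^N$ and limit $S_c$. These operators form a convex set. They therefore have a common index, and there are exactly two ways to orient them continuously. We choose one. This orients all balanced caps at $c$.

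For any balanced $D$, attach balanced caps $C_1,\dots,C_m$ to its negative ends and put $o_i=o(C_i)$. The result $\hat D$ is a balanced cap, and we define $o(D)$ by
\[
o(D)\#o_1\#\cdots\#o_m=o(\hat D).
\]
Any two balanced caps at $b_i$ are joined by a path, so $o(D)$ does not depend on the $C_i$.

To prove \eqref{eq:rule}, cap the negative ends of $D'$, and let $o'$ be the list of orientations of these caps. The capped $D'$ is a balanced cap at $b_k$ with orientation $o(D')\#o'$, and we may use it as $C_k$. The definitions of $o(D)$ and of $o(D\#_kD')$ then give two expressions for $o(\hat D)$:
\begin{gather*}
o(D)\#o_1\#\cdots\#o_{k-1}\#o(D')\#o'\#o_{k+1}\#\cdots\#o_m,\\
o(D\#_kD')\#o_1\#\cdots\#o_{k-1}\#o'\#o_{k+1}\#\cdots\#o_m .
\end{gather*}
Moving $o(D')$ past $o_1,\dots,o_{k-1}$ gives \eqref{eq:rule}.

Now let $D$ be arbitrary, and put $E^\dagger=(\det E)^*\oplus\C$. Over the boundary and the ends this bundle is identified with $\C^2$. We trivialize it there by the unitary frame $(1,1)/\sqrt2$, $(i,-i)/\sqrt2$, so that the boundary condition is $\{(\zeta,\bar\zeta):\zeta\in\C\}$. Let $D^\dagger$ be a direct sum of complex linear Cauchy--Riemann operators on the two summands, equal to $\partial_s+i\partial_\tau+1$ far out on the ends. Such operators form a convex set, and their ends are nondegenerate since $0\notin1+\pi\Z$.

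The complex structure $I=\operatorname{diag}(i,-i)$ commutes with $D^\dagger$ and preserves the boundary condition. If $\psi$ is chosen $I$-linear, then $K(D^\dagger)$ is a complex vector space and the gluing maps are complex linear. So $D^\dagger$ has even index and a canonical orientation, which is preserved by gluing.

Since $c_1(E^\dagger)=-c_1(E)$, the problem $D\oplus D^\dagger$ is balanced, of rank $N+2$ and with limits $S_c\oplus1$. Orient it as above, and define $o(D)$ through
\[
K(D\oplus D^\dagger)=K(D)\oplus K(D^\dagger).
\]
The operator $D^\dagger\#_k(D')^\dagger$ is an allowed choice of $(D\#_kD')^\dagger$, and even-dimensional summands can be moved without signs. Both statements of the proposition therefore follow from the balanced case.
\end{proof}

\subsection{Capping orientation of disks}\label{sec:ordisk}
A \emph{system of capping data} $\Sy$ for a spin Legendrian $\Lambda$ consists of the following for each chord $c$.
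\begin{enumerate}
\item A $t$-invariant unitary trivialization of $TX\oplus\C$ near $\R\times c$ which restricts, along the two sheets of $\R\times\Lambda$, to a positive frame of $T(\R\times\Lambda)\oplus\R$, together with a lift of this frame to the spin structure.
\item The binary choice of Proposition~\ref{prp:linear} for the label given by $A_c$ in this trivialization.
\end{enumerate}
The trivializations exist because $U(n+2)$ is connected.

Let $L$ be spin, fix systems for $\Lambda_+$ and $\Lambda_-$, and let $u$ be a disk of $L$. On the ends of $\Sigma$ the strip coordinates trivialize $Q$, so the systems trivialize $u^*TX\oplus Q$. Over each boundary arc, extend the two given lifts to a section of the principal $\operatorname{Spin}(n+2)$-bundle of $u^*TL\oplus\R$. This is possible, and unique up to homotopy, because $\operatorname{Spin}(n+2)$ is connected and simply connected. We obtain a frame of the boundary condition, and hence a unitary trivialization over $\partial\Sigma$. By Lemma~\ref{lma:gauge}, $\D_u$ is now a problem of rank $n+2$, and $o(\D_u)$ orients $T_u\M$.

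The strip coordinates, the metric on $\Sigma$ and the boundary frames range over connected sets, and can locally be chosen continuously in $u$. We have therefore oriented $\M_L$. Taking $L=\R\times\Lambda$, with the same system at both ends, orients $\hat\M_{s,\Lambda}$. We orient $\M_{s,\Lambda}$ by putting the direction of translation first.

Write $\sigma(u)$ for the sign of a rigid disk. If $u$ is a rigid disk of a cobordism, $\D_u$ is invertible and $o(\D_u)=\sigma(u)$. If $u$ is a rigid disk of $\Lambda$, then $\Ker\D_u$ is spanned by the element $\kappa_u$ which represents the class of $(\partial_t,0)$, and $\sigma(u)\kappa_u$ is a positive basis.

\begin{lma}\label{lma:deg}
For every Reeb chord, $\deg c\equiv|c|\pmod2$.
\end{lma}

\begin{proof}
It suffices to compute the index of one cap. On the half-plane, let $\dbar_0$ be the standard operator on $\C$ with real boundary values. Let $D^\xi$ be an operator on $\C^n$ with limit $\partial_s+J\partial_\tau$, whose boundary condition is a path of oriented Lagrangian subspaces joining the two sheets of $\Lambda$. Form \eqref{eq:D} with $\dbar_0\oplus D^\xi$ in place of $D_u$, and with any bundle map $T\Sigma\to\C$ equal to $\ell$ on the end in place of $du$. The boundary condition is oriented, so it has a frame joining the two given ones, and we get a cap at $c$.

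The proof of Lemma~\ref{lma:gauge}(2) used only the limits at the ends. So this cap has index $\ind D^\xi+\ind_\delta\dbar_0-\ind_\delta\dbar$. When constants are allowed on the end, $\dbar_0$ and $\dbar$ are onto, and their kernels are the real constants and the real affine vector fields. Hence $\ind_\delta\dbar_0=0$ and $\ind_\delta\dbar=1$. Finally $\ind D^\xi\equiv CZ(c)$ by the linear index formula of \cite{EES1}, which for one puncture gives the expected dimension $\ind D^\xi-2=|c|-1$ of $\M_{l,\Lambda}(c,\emptyset)$. The index is thus $CZ(c)-1$ modulo $2$.
\end{proof}

\subsection{Orientation of the ends}
An end of an oriented $1$-manifold has sign $+1$ if the orientation points towards it, and sign $-1$ otherwise. For a building in which $u_0$ has negative punctures $b_1,\dots,b_m$, put
\[
\epsilon=\sigma(u_0)\cdots\sigma(u_r)\cdot
\begin{cases}
(-1)^{|b_1|+\dots+|b_{k-1}|}&\text{for (B1) and (B3),}\\
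1&\text{for (B2) and (B4).}
\end{cases}
\]

\begin{prp}\label{prp:ends}
The end given by a building has sign $-\epsilon$ for \textup{(B1)}, $+\epsilon$ for \textup{(B2)} and $-\epsilon$ for \textup{(B3)}. The rigid disk given by a building \textup{(B4)} has sign $\epsilon$.
\end{prp}

\begin{proof}
Let $w_\rho$ converge to the building, and choose metrics on its domains that are flat on the necks and ends and converge elsewhere to the metrics used for the $u_i$. The boundary frames of the $u_i$ agree over the necks, as do their lifts to the spin structure. A small perturbation of them is therefore an allowed frame for $w_\rho$.

The coefficients of $\D_w$ depend only on the $1$-jet of $w$ and on the metric of its domain, and they are unchanged by translation in the cylindrical regions. Identify the bundle of $w_\rho$ with the glued bundle, by the trivializations on the necks and ends and by an isomorphism close to the identity elsewhere. By the convergence described in Section~\ref{sec:input}, $\D_{w_\rho}$ is then joined to the problem glued from the $\D_{u_i}$ by a path of problems along which the operator changes by $o(1)$ in norm.

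The $\D_{u_i}$ are onto, so Theorem~\ref{thm:lingl} applies with $\psi_i=0$. By the uniform bound on the right inverse, every operator on this path is onto. We obtain an isomorphism
\[
\Ker\D_{u_0}\oplus\dots\oplus\Ker\D_{u_r}\to\Ker\D_{w_\rho}
\]
which is $o(1)$-close to the cut-off map and whose effect on orientations is given by \eqref{eq:rule}. The attached disks have index $1$ in (B1) and (B3), and index $0$ in (B2) and (B4). Let $\kappa_i^\rho$ be the image of $\kappa_{u_i}$, for those $i$ for which $u_i$ is a disk of a Legendrian. By Lemma~\ref{lma:deg}, \emph{the vectors $\kappa_i^\rho$, in order, form a basis of $\Ker\D_{w_\rho}$ of sign $\epsilon$}. For (B4) the basis is empty, and we are done.

In the other cases we must find the outward direction. Let $u_i$ be a disk of a Legendrian. It is not a trivial strip, so at some interior point $p_i$ the $\xi$-component of $du_i$ is nonzero. Being complex linear, this component is injective. Choose a small disk $H_i\subset J^1(M)$ of codimension two which meets the projection of $u_i$ transversally at $p_i$. For large $\rho$, the disk $w=w_\rho$, or any translate of it in case (B1), meets $\R\times H_i$ at a unique point $p$ near $p_i$. Let $h_i(w)$ be the $t$-coordinate of $w(p)$.

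By the implicit function theorem $h_i$ is smooth, and $dh_i(\eta,\mu)$ is the $\partial_t$-coefficient of $\eta(p)$ in the splitting
\[
T_{w(p)}X=\im dw\oplus TH_i\oplus\R\partial_t .
\]
By elliptic estimates, $\kappa_i^\rho$ converges uniformly on compact sets to $\kappa_{u_i}$ on the domain of $u_i$, and to zero on the other domains. The $\eta$-component of $\kappa_{u_i}$ has the form $\partial_t+du_i(v)$. Hence $dh_i(\kappa_{i'}^\rho)$ tends to $1$ if $i=i'$ and to $0$ otherwise. So for large $\rho$ the $h_i$ are local coordinates, and we can read off the orientation.

In (B2) it is $\epsilon\,dh_0$, and $h_0\to+\infty$. In (B3) it is $\epsilon\,dh_1$, and $h_1\to-\infty$. In (B1) the orientation of $\hat\M_{s,\Lambda}$ is
\[
\epsilon\,dh_0\wedge dh_1=-\epsilon\,dh_0\wedge d(h_0-h_1).
\]
Translation increases $h_0$ and fixes $h_0-h_1$. The quotient is therefore oriented by $-\epsilon\,d(h_0-h_1)$, and $h_0-h_1\to+\infty$.
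\end{proof}

\subsection{Proof of Theorem \ref{thm:diff}}
The coefficient of a word $\mathbf d$ in $\partial_s^2a$ is the sum of $\epsilon$ over the buildings (B1) with positive puncture $a$ and remaining negative punctures $\mathbf d$. By Theorem~\ref{thm:input} and Proposition~\ref{prp:ends}, this is minus the signed number of ends of the one-dimensional part of $\M_{s,\Lambda}(a,\mathbf d)$, which is zero. Since $\partial_s$ is odd, $\partial_s^2$ is a derivation, and so $\partial_s^2=0$.

If $J$ is the lift of $J_P$, transport the orientations to $\M_{l,\Lambda}$ by the diffeomorphism \eqref{eq:lift}. (In \cite{Kar} they are transported in the other direction.) A family converging to a building projects to a family converging to the projected broken disk, so the rule for (B1) holds in $T^*M$ as well. Moreover $\partial_l=\partial_s$, so $\partial_l^2=0$. \qed

\section{DGA-morphisms induced by exact Lagrangian cobordisms}\label{sec:cob}

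\subsection{Proof of Theorems \ref{thm:morphism} and \ref{thm:caps}}

\begin{proof}[Proof of Theorem \ref{thm:morphism}]
The coefficient of $\mathbf d$ in $\Phi_L\partial_+a$ is the sum of $\epsilon$ over the buildings (B2) from $a$ to $\mathbf d$. Its coefficient in $\partial_-\Phi_La$ is the sum of $\epsilon$ over the buildings (B3). By Theorem~\ref{thm:input} and Proposition~\ref{prp:ends}, the difference is the signed number of ends of the one-dimensional part of $\M_L(a,\mathbf d)$, which is zero. The algebra map $\Phi_L$ preserves the grading, by the same dimension formula as modulo $2$. The identity $\Phi_L\partial_+=\partial_-\Phi_L$ therefore extends from generators to products by the Leibniz rule.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:caps}]
Apply Theorem~\ref{thm:morphism} to $L=\R\times\Lambda$, with one system at the positive end and the other at the negative end. A rigid disk of this cobordism is fixed by translation, so it is a trivial strip. Hence $\Phi_L(c)=\sigma(\R\times c)\,c$, and $\Phi_L$ is an isomorphism.
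\end{proof}

\subsection{Proof of Theorem \ref{thm:functor}}
The coefficient of $\mathbf d$ in $\Phi_{L_2}\Phi_{L_1}a$ is the sum of $\epsilon$ over the buildings (B4) from $a$ to $\mathbf d$. By Theorem~\ref{thm:input} and Proposition~\ref{prp:ends} it equals $|\M_{L_1\#L_2}(a,\mathbf d)|$. The two algebra maps thus agree on generators.

For $L=\R\times\Lambda$ with the same system at both ends, we again have $\Phi_L(c)=\sigma c$, where $\sigma$ is the sign of the trivial strip over $c$. The problem $D$ of this strip is translation invariant and invertible, and $D\#_1D=D$. So \eqref{eq:rule} gives $\sigma\cdot\sigma=\sigma$, that is, $\sigma=1$. \qed

\end{document}
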